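\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\defemph}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\title{Compatibility of transfers and norms by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bi-incomplete Tambara functor has its transfers specified by one
indexing category and its norms by another. Blumberg and Hill proved
that the corresponding polynomials form a category if the first is
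closed under dependent products along the second, and that this
closure can be tested on coinduced sets.

We give a short, self-contained proof of these results. The main
observation is that compatibility is a descent condition: restriction
along a subgroup inclusion that carries a norm must detect additive
admissibility. An induction that removes one point at a time then
replaces the case-by-case computation of dependent products.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The operations on $\pi_0$ of a commutative
ring $G$-spectrum include additive transfers and multiplicative norms.
In incomplete settings only some of each are present, and the
available ones are recorded by two indexing categories, $\cO_a$ for
the transfers and $\cO_m$ for the norms. These cannot be chosen
independently, because the norm of a sum involves transfers.

To make the constraint precise, Blumberg and Hill \cite{BH} work inside
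Tambara's category $\cP^G$ of polynomials \cite{Tambara}. Its
morphisms are represented by diagrams of finite $G$-sets
\[
X\xleftarrow{f}A\xrightarrow{g}B\xrightarrow{h}Y,
\]
and those with $g\in\cO_m$ and $h\in\cO_a$ form a subgraph
$\cP^G_{\cO_a,\cO_m}$. Bi-incomplete Tambara functors are defined as
functors on this subgraph, so one needs to know when it is a category.
The answer involves the dependent product $\Pi_g$.

\begin{definition*}[Definition~\ref{def:Compatible}]
The pair $(\cO_a,\cO_m)$ is \defemph{compatible} if $\Pi_g(h)\in\cO_a$
whenever $h\colon E\to S$ is in $\cO_a$ and $g\colon S\to T$ is in
$\cO_m$.
\end{definition*}

\begin{maintheorem}[Theorems~\ref{thm:Subcategory} and~\ref{thm:Descent}]
For indexing categories $\cO_a$ and $\cO_m$, the following are
equivalent.
\begin{enumerate}
\item The graph $\cP^G_{\cO_a,\cO_m}$ is a subcategory of $\cP^G$.
\item The pair $(\cO_a,\cO_m)$ is compatible.
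\item Whenever $H/K$ is $\cO_m$-admissible, $\Map^K(H,-)$ takes
$\cO_a$-admissible $K$-sets to $\cO_a$-admissible $H$-sets.
\item Whenever $H/K$ is $\cO_m$-admissible, every finite $H$-set whose
restriction to $K$ is $\cO_a$-admissible is itself $\cO_a$-admissible.
\end{enumerate}
\end{maintheorem}

The implication $(2)\Rightarrow(1)$ is \cite[Theorem 3.5]{BH}, and the
equivalence $(2)\Leftrightarrow(3)$ is \cite[Theorem 5.12]{BH}. We add
the descent condition (4) because it shortens the proof.

Blumberg and Hill prove $(2)\Rightarrow(1)$ by checking each of the
relations among restrictions, norms, and transfers. In
Section~\ref{sec:Composing} we read this implication and its converse
off the one diagram that defines composition in $\cP^G$. That diagram
is standard \cite{Tambara, GK, Strickland}, and this half of the
theorem is formal. For versions in more general categories, see
Elmanto--Haugseng \cite{EH} and Spitz \cite{Spitz}.

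The larger saving is in $(3)\Rightarrow(2)$. The original argument
builds a general map $g$ from initial maps, disjoint unions, fold maps,
and maps of orbits. It computes $\Pi_g$ in each of these four cases and
assembles the results using the functoriality of $\Pi_g$ in $g$. The
argument in Section~\ref{sec:Descent} has no such cases and consists of
two observations. First, every $H$-set embeds in the coinduction of its
restriction, so (3) implies (4). Second, (4) allows us to restrict to
the stabilizer of a point in a fiber of $g$. The factor of the
dependent product indexed by that point then splits off, and we induct.

Both devices are borrowed from the theory of Weil restriction, where
one splits a cover by base change and embeds an object in the Weil
restriction of its base change; see \cite[\S7.6]{BLR} for that theory.
In the present subject, the closest earlier work is Chan's
reformulation of compatibility in the subgroup lattice \cite{Chan},
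which builds on (3) and is the form used in recent computations
\cite{DHK}. Condition (4) is easily read off from Chan's criterion.
What is new here, as far as we know, is the use of descent to prove the
theorem of Blumberg and Hill. We recover Chan's criterion in
Section~\ref{sec:Subgroups}, which is not needed for the Main Theorem.

Our only inputs are the definitions of an indexing category and of
$\cP^G$, which we recall in Section~\ref{sec:Background}.

\section{Indexing categories, admissible sets, and polynomials}
\label{sec:Background}

All sets are finite, $H$, $K$, and $L$ denote subgroups of $G$, and
$\Set^G$ is the category of finite $G$-sets. We write $G_s$ for the
stabilizer of a point $s$, $E_s$ for the fiber over $s$ of a map
$E\to S$, and $i_K^\ast$ for restriction to $K$. For $K\subset H$ and a
$K$-set $T$, the coinduced $H$-set is
\[
\Map^K(H,T)=\{\phi\colon H\to T\mid \phi(ky)=k\phi(y)
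\text{ for all }k\in K,\ y\in H\},
\]
with action $(x\phi)(y)=\phi(yx)$.

\subsection{Indexing categories and admissible sets}

\begin{definition}[{\cite{BHInc, BH}}]
An \defemph{indexing category} is a subcategory $\cO\subset\Set^G$ that
contains every object, is stable under pullback, and has finite
coproducts, created in $\Set^G$. An $H$-set $X$ is
\defemph{$\cO$-admissible} if $\cO$ contains the projection
\[
p_X\colon G\times_H X\to G/H.
\]
\end{definition}

Isomorphisms are pullbacks of identities, so they lie in $\cO$. The
coproduct axiom says that $\cO$ contains the inclusions of summands,
hence all injections, and that a map out of a finite disjoint union is
in $\cO$ if its restriction to each summand is.

The following facts are standard \cite[Section 3]{BHInc}, and we prove
them for completeness.

\begin{lemma}\label{lem:Basic}
Let $\cO$ be an indexing category.
\begin{enumerate}
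\item[(a)] A $G$-map $h\colon E\to S$ is in $\cO$ if and only if $E_s$
is an admissible $G_s$-set for every $s\in S$.
\item[(b)] Admissible sets are closed under restriction to subgroups,
invariant subsets, finite products, and finite disjoint unions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pullback of $h$ along the orbit inclusion $G/G_s\to S$ is
$p_{E_s}$, which gives one direction. Conversely, $E$ is the disjoint
union of the sets $G\times_{G_s}E_s$, one for each orbit of $S$. On
each of these, $h$ is $p_{E_s}$ followed by an injection.

(b) The map $p_{i_K^\ast X}$ is the pullback of $p_X$ along
$G/K\to G/H$. If $Y\subset X$, then $p_Y$ is an injection followed by
$p_X$. The map $p_\ast$ is an isomorphism, and $p_{X\times Y}$ is a
pullback of $p_Y$ followed by $p_X$. Disjoint unions are covered by the
coproduct axiom.
\end{proof}

\subsection{Polynomials}

Given $G$-maps $h\colon E\to S$ and $g\colon S\to T$, the
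\defemph{dependent product} $\Pi_g(h)\colon\Pi_gE\to T$ is the map whose
fiber over $t$ is the set of sections of $h$ over $S_t$. The group acts
by $(x\sigma)(s)=x\sigma(x^{-1}s)$.

The objects of $\cP^G$ are the finite $G$-sets. A morphism from $X$ to
$Y$ is a diagram
\[
P=[X\xleftarrow{f}A\xrightarrow{g}B\xrightarrow{h}Y],
\]
taken up to isomorphisms of $A$ and $B$. We call $g$ the \defemph{norm
leg} and $h$ the \defemph{transfer leg}. In an identity morphism all
three maps are identities.

Composition is defined as follows \cite{Tambara, GK, Strickland}. Let
\[
P'=[Y\xleftarrow{f'}A'\xrightarrow{g'}B'\xrightarrow{h'}Z],
\]
let $k\colon A'\times_YB\to A'$ be the pullback of $h$ along $f'$, and
put $D=\Pi_{g'}(A'\times_YB)$. A point of $D$ is thus a point
$b'\in B'$ together with a lift $\sigma\colon A'_{b'}\to B$ of
$f'|_{A'_{b'}}$ through $h$. Form the diagram
\begin{equation}\label{eq:Composite}
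\begin{tikzcd}[column sep=large]
X & A \ar[l,"f"'] \ar[d,"g"'] & C \ar[l] \ar[d] & & \\
  & B & M \ar[l,"\ev"] \ar[r] \ar[d] & A' \ar[d,"{g'}"] & \\
  & & D \ar[r,"{\Pi_{g'}(k)}"'] & B' \ar[r,"{h'}"'] & Z
\end{tikzcd}
\end{equation}
in which both squares are pullbacks and $\ev(a',b',\sigma)=\sigma(a')$.
Then $P'\circ P$ is $[X\leftarrow C\to D\to Z]$.

\section{Composing restricted polynomials}\label{sec:Composing}

From now on we fix indexing categories $\cO_a$ and $\cO_m$.

\begin{definition}[{\cite[Definitions 3.1 and 3.4]{BH}}]
\label{def:Compatible}
The subgraph $\cP^G_{\cO_a,\cO_m}\subset\cP^G$ consists of all objects
and of the polynomials with norm leg in $\cO_m$ and transfer leg in
$\cO_a$. The pair $(\cO_a,\cO_m)$ is \defemph{compatible} if
$\Pi_g(h)\in\cO_a$ whenever $h\colon E\to S$ is in $\cO_a$ and
$g\colon S\to T$ is in $\cO_m$.
\end{definition}

Since indexing categories contain the isomorphisms, membership in this
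subgraph does not depend on the diagram chosen to represent a
polynomial.

\begin{theorem}\label{thm:Subcategory}
The graph $\cP^G_{\cO_a,\cO_m}$ is a subcategory of $\cP^G$ if and only
if $(\cO_a,\cO_m)$ is compatible.
\end{theorem}

\begin{proof}
The subgraph contains the identities. Suppose that it contains $P$ and
$P'$, and consider \eqref{eq:Composite}. The norm leg of $P'\circ P$ is
a pullback of $g$ followed by a pullback of $g'$, so it is in $\cO_m$.
The transfer leg is $h'\circ\Pi_{g'}(k)$, and $k$ is a pullback of $h$.
So if the pair is compatible, the transfer leg is in $\cO_a$.

Conversely, given $h\colon E\to S$ in $\cO_a$ and $g\colon S\to T$ in
$\cO_m$, the subgraph contains $P=[E=E=E\xrightarrow{h}S]$ and
$P'=[S=S\xrightarrow{g}T=T]$. The transfer leg of $P'\circ P$ is
$\Pi_g(h)$.
\end{proof}

\begin{remark}
Compatibility is phrased in \cite{BH} as an inclusion of slices, which
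we have read as a condition on objects. The corresponding condition on
morphisms follows. Indeed, let $v\colon E\to E'$ be a map over $S$ that
lies in $\cO_a$, and let $g\colon S\to T$ be in $\cO_m$. The fiber of
$\Pi_gE\to\Pi_gE'$ over a section $\sigma$ is the set of lifts of
$\sigma$ through $v$. Hence this map is $\Pi_{\tilde g}(\tilde v)$,
where $\tilde g$ is the pullback of $g$ to $\Pi_gE'$ and $\tilde v$ is
the pullback of $v$ along the evaluation $S\times_T\Pi_gE'\to E'$. For
a compatible pair it therefore lies in $\cO_a$.
\end{remark}

\section{Compatibility as descent}\label{sec:Descent}

We keep the numbering of the Main Theorem.

\begin{theorem}\label{thm:Descent}
The following are equivalent.
\begin{enumerate}
\setcounter{enumi}{1}
\item The pair $(\cO_a,\cO_m)$ is compatible.
\item If $H/K$ is an $\cO_m$-admissible $H$-set and $T$ is an
$\cO_a$-admissible $K$-set, then $\Map^K(H,T)$ is $\cO_a$-admissible.
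\item If $H/K$ is an $\cO_m$-admissible $H$-set and $X$ is an $H$-set
with $i_K^\ast X$ $\cO_a$-admissible, then $X$ is $\cO_a$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:Basic} throughout.

\smallskip
\noindent$(2)\Rightarrow(3)$.
The projection $q\colon G/K\to G/H$ is in $\cO_m$ and $p_T$ is in
$\cO_a$, so the fiber of $\Pi_q(p_T)$ over $eH$ is $\cO_a$-admissible.
This fiber is the $H$-set of sections of $H\times_KT\to H/K$. It is
isomorphic to $\Map^K(H,T)$, with $\phi$ corresponding to the section
$yK\mapsto[y,\phi(y^{-1})]$.

\smallskip
\noindent$(3)\Rightarrow(4)$.
The $H$-map $X\to\Map^K(H,i_K^\ast X)$ given by
$x\mapsto(y\mapsto yx)$ is injective, and its target is
$\cO_a$-admissible.

\smallskip
\noindent$(4)\Rightarrow(2)$.
Let $h\colon E\to S$ be in $\cO_a$, let $g\colon S\to T$ be in $\cO_m$,
and fix $t\in T$. For $U\subset S_t$, write $\Gamma(U)$ for the set of
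sections of $h$ over $U$. We claim that for every subgroup
$H\subset G_t$ and every $H$-invariant subset $U\subset S_t$, the
$H$-set $\Gamma(U)$ is $\cO_a$-admissible. The case $H=G_t$, $U=S_t$
says that the fiber of $\Pi_g(h)$ over $t$ is admissible, so the claim
implies (2).

We induct on $|U|$, for all $H$ at once. The set $\Gamma(\emptyset)$ is
a point. If $U$ is nonempty, choose $u\in U$ and let $K=H\cap G_u$. As
$K$-sets,
\[
i_K^\ast\Gamma(U)\cong i_K^\ast E_u\times\Gamma\big(U\setminus\{u\}\big).
\]
The first factor is $\cO_a$-admissible because $h\in\cO_a$, and the
second is by induction, so the product is as well. The orbit
$H/K\cong Hu\subset i_H^\ast S_t$ is $\cO_m$-admissible because
$g\in\cO_m$. By (4), $\Gamma(U)$ is $\cO_a$-admissible.
\end{proof}

This completes the proof of the Main Theorem.

\section{Constraints on subgroups}\label{sec:Subgroups}

Applying the descent condition one orbit at a time leads to Chan's
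criterion. Chan's proof uses normal cores of subgroups. For the
necessity of the criterion, we instead adapt the two-valued function
used in \cite[Proposition 6.3]{BH}.

\begin{corollary}[{Chan \cite[Theorem 4.10]{Chan}}]
The pair $(\cO_a,\cO_m)$ is compatible if and only if the following
holds for all subgroups $K,L\subset H$: if the $H$-set $H/K$ is
$\cO_m$-admissible and the $K$-set $K/(K\cap L)$ is $\cO_a$-admissible,
then the $H$-set $H/L$ is $\cO_a$-admissible.
\end{corollary}

\begin{proof}
Assume the criterion, and let $H/K$ and $X$ be as in (4). If $x\in X$
has stabilizer $L$, then $K/(K\cap L)\cong Kx\subset i_K^\ast X$ is
$\cO_a$-admissible, and hence so is $H/L\cong Hx$. Thus $X$ is a
disjoint union of $\cO_a$-admissible orbits, which proves (4).

Conversely, assume (3), and let $K,L\subset H$ satisfy the hypotheses
of the criterion. The $K$-set $T=K/(K\cap L)\amalg\{\ast\}$ is
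$\cO_a$-admissible. Define $\phi\in\Map^K(H,T)$ by
\[
\phi(kl)=k(K\cap L)\quad(k\in K,\ l\in L),
\qquad
\phi(y)=\ast\quad(y\notin KL).
\]
This is well defined, since $kl=k'l'$ forces $k^{-1}k'\in K\cap L$. The
subgroup $L$ fixes $\phi$. If $y\phi=\phi$, then $\phi(y)=\phi(e)$, so
$y\in(K\cap L)L=L$. Hence $H/L$ is the orbit of $\phi$ in the
$\cO_a$-admissible set $\Map^K(H,T)$.
\end{proof}

Chan also lists the requirement that every $\cO_m$-admissible orbit be
$\cO_a$-admissible, which is the case $L=K$. More generally, the case
$K\subset L$ is the constraint found in \cite[Proposition 6.3]{BH}.

\end{document}
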